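# Spin groups and the sign of rotors, a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract** A rotation of $\mathbb R^n$ determines its rotor in the Clifford algebra only up to sign. In this paper, we measure that ambiguity. We show that the sign can be chosen consistently, at angular resolution $\delta$, on at most a fraction $\cos(\delta/4)^{(1+o(1))n(n-1)/2}$ of all rotations, and that a ball attains this rate. This holds whenever $(\log n)/n\ll\delta\le\pi$. Concentration of measure gives only an exponent linear in $n$. The bound follows from an isodiametric inequality for $\mathrm{Spin}(n)$ with the operator-norm distance, which we prove by comparing the tensor and spinor representations. Finally, we determine the exponential order of the number of stable formulas needed to recover a rotor from a rotation.

**Contents**

1. Rotors and their sign
2. Balls in the spin group
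3. Tensor and spinor representations
4. Sets of given diameter
5. Branches and odd functions

## 1. Rotors and their sign

The exposition of Lachièze-Rey [1] links the group-theoretical and the Clifford descriptions of spin through the two-to-one covering of the rotations by the rotors. Since the spin group is connected, no continuous rule selects one rotor for every rotation. We give a quantitative form of this statement, with the exact leading constant.

Throughout, $n\ge3$, $m=\lfloor n/2\rfloor$ and $N=n(n-1)/2$. The letters $C$ and $c$ denote positive absolute constants, and logarithms are natural.

### 1.1 Preliminaries: the covering and its distance

The group $\mathrm{Spin}(n)$ consists of the products of an even number of unit vectors in the Clifford algebra of Euclidean $\mathbb R^n$. The covering $p:\mathrm{Spin}(n)\to\mathrm{SO}(n)$ is $p(s)v=svs^{-1}$, with kernel $\{\pm1\}$. We write $\mu$ for the Haar probability measure of $\mathrm{Spin}(n)$.

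In a suitable orthonormal basis, any rotor is, up to sign, of the form
$$t(\theta)=\prod_{i=1}^m\Big(\cos\frac{\theta_i}2+\sin\frac{\theta_i}2\;e_{2i-1}e_{2i}\Big),$$
with all $|\theta_i|\le\pi$. The $|\theta_i|$ are the angles of its rotation. We also use $t(\theta)$ for arbitrary $\theta\in\mathbb R^m$.

**The operator-norm distance**

The *length* of a path $R(u)$ of rotations is $\int\|R'(u)\|_{\rm op}\,du$. No unit vector travels further than this length. Using one-parameter subgroups, one sees that the resulting distance is
$$d(R_1,R_2)=\max_{|v|=1}\angle(R_1v,R_2v),$$
the largest angle of $R_1^{-1}R_2$.

A path of rotors is given the length of its projection. This defines a bi-invariant distance on $\mathrm{Spin}(n)$, also written $d$. We call $B_r$ the closed ball of radius $r$ around $1$.

**Antipodes**

For all rotors $s,s'$,
$$d(s,s')+d(s,-s')=2\pi,\qquad d(p(s),p(s'))=\min\{d(s,s'),\,d(s,-s')\}.\tag{1}$$

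To check this, take $s=1$ and $s'=t(\theta)$, with $\theta_*=\max|\theta_i|\le\pi$. The path $t(u\theta)$, $0\le u\le1$, shows that $d(1,s')=\theta_*$. Shifting the largest angle by $\mp2\pi$ gives a path to $-s'$ of length $2\pi-\theta_*$.

No shorter path exists. Indeed, the scalar part of a rotor is plus or minus the product of the cosines of its half-angles. It equals $1$ at the start of a path from $1$ to $-s'$, and is at most $0$ at the end. So the path passes over a rotation having an angle $\pi$, and its length is at least $\pi+(\pi-\theta_*)$.

### 1.2 Stable branches

Let $0<\delta\le\pi$. A *$\delta$-stable branch* is a choice of a rotor $\sigma(R)$ for each $R$ in some set of rotations, such that
$$d(R_1,R_2)<\delta\ \Longrightarrow\ d(\sigma(R_1),\sigma(R_2))=d(R_1,R_2).$$
In words, a perturbation smaller than $\delta$ never flips the sign.

By (1), the images of $\delta$-stable branches are exactly the subsets of $\mathrm{Spin}(n)$ of diameter at most $2\pi-\delta$. We therefore define, for $0<r<\pi$,
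$$V_n(r)=\sup\{\mu(U):\ U\subset \mathrm{Spin}(n)\text{ closed},\ \operatorname{diam}U\le2r\}.$$
Taking closures does not change diameters, so it is no restriction to consider closed sets.

Such a set $U$ is disjoint from $-U$. Hence $V_n(r)\le\frac12$, and the largest fraction of rotations carrying a $\delta$-stable branch is $2V_n(\pi-\delta/2)$.

### 1.3 The isodiametric inequality

**Theorem 1.** *Let $n\ge3$, $0<r<\pi$ and $\delta=2(\pi-r)$, so that $\sin(r/2)=\cos(\delta/4)$. Then*
$$e^{-n\delta/4}\Big(\sin\frac r2\Big)^{N}\ \le\ 2\mu(B_r)\ \le\ 2V_n(r)\ \le\ \Big(\sin\frac r2\Big)^{N}\exp\Big(\frac Cr\,(n\delta)^{3/2}\sqrt{\log n}\Big).$$

We have $-N\log\cos(\delta/4)\ge n^2\delta^2/96$. The two sides thus have asymptotically equal logarithms whenever $r$ stays away from $0$ and $n\delta/\log n\to\infty$. In particular, at every fixed diameter, balls are optimal up to a factor $e^{o(n^2)}$.

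Let $M_n(\delta)$ be the least number of $\delta$-stable branches whose domains cover $\mathrm{SO}(n)$.

**Theorem 2.** *For $(\log n)/n\le\delta\le\pi$,*
$$\log M_n(\delta)=\Big(1+O\Big(\sqrt{\tfrac{\log n}{n\delta}}\Big)\Big)\,N\log\frac1{\cos(\delta/4)},$$
*with an absolute implied constant.*

**Earlier work**

For $n=3$, the rotor is recovered by four formulas (Shepperd [2]; see [3] for the need for several branches in machine learning). In general dimension, Shirokov [4] gives $2^{n-1}$ formulas, one for each even basis element. These works do not bound the stability that a family of formulas can have as $n$ grows.

The best earlier upper bound on $V_n$ that we know comes from the concentration theorem of Gromov and Milman [5], [6]. In the Frobenius metric, whose distance dominates $d$, the Ricci curvature of $\mathrm{Spin}(n)$ is of order $n$. Applied to the pair $U,-U$, this gives
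$$V_n(r)\le C e^{-cn\delta^2}.$$
Recently, Cacciatori, Shioya, Ursino and Yokota [7] identified the Gaussian limit of $\mathrm{Spin}(n)$ in the Frobenius metric, at the same scale $n^{-1/2}$. Theorem 1 replaces the order $n\delta^2$ by $n^2\delta^2$ and finds the constant.

Isodiametric theorems are classical for the sphere (see [8]), which includes $\mathrm{Spin}(3)$, and for the discrete cube [9]. Their proofs by symmetrisation or compression use reflections in hypersurfaces or coordinates, which $\mathrm{Spin}(n)$ lacks for large $n$.

## 2. Balls in the spin group

For $r<\pi$, the number $2\mu(B_r)$ is the probability that all angles of a random rotation are at most $r$. Precise asymptotics of such probabilities are known [10], [11]. We only need a uniform elementary bound.

By Weyl's integration formula [6], the angles $\theta\in[0,\pi]^m$ have the density $\frac1{m!}\det(\varphi_k(\theta_i))^2$. The functions $\varphi_1,\dots,\varphi_m$ are orthonormal on $[0,\pi]$. They are proportional to $\sin((k-\frac12)\theta)$ for odd $n$, and to $\cos((k-1)\theta)$ for even $n$. The mean density of angles is therefore $\sum_k\varphi_k^2\le 2m/\pi\le n/\pi$.

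In the variables $u_i=\sin^2(\theta_i/2)$, the joint density is proportional to
$$\prod_{i<k}(u_i-u_k)^2\prod_i u_i^{\pm1/2}(1-u_i)^{-1/2},$$
with the sign $+$ for odd $n$. Put $T=\sin^2(r/2)$ and $\gamma=\cos(r/2)$. We rescale $[0,T]^m$ to $[0,1]^m$. Since $m^2\pm m/2=N/2$, this gives
$$2\mu(B_r)=T^{N/2}\;\mathbb E\prod_i\Big(\frac{1-u_i}{1-Tu_i}\Big)^{1/2}=\Big(\sin\frac r2\Big)^N\,\mathbb E\prod_i\Big(1+\gamma^2\tan^2\frac{\theta_i}2\Big)^{-1/2}.$$

We apply Jensen's inequality, with $\int_0^\pi\log(1+\gamma^2\tan^2\frac\theta2)\,d\theta=2\pi\log(1+\gamma)$. The result is
$$2\mu(B_r)\ \ge\ (1+\gamma)^{-n}\Big(\sin\frac r2\Big)^N.\tag{2}$$
As $\gamma=\sin(\delta/4)\le\delta/4$ and $\operatorname{diam}B_r\le2r$, the first two inequalities of Theorem 1 follow.

## 3. Tensor and spinor representations

In this section, $n=2m+1$. We use the Peter–Weyl theorem and Weyl's formulas (see, e.g., [12]).

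### 3.1 The two families

Write $H=\{\frac12,\frac32,\dots\}$ and $\mathbb Z_+=\{1,2,\dots\}$. We label an irreducible representation by its highest weight plus the half-sum of the positive roots. The label is a sequence $\ell=(\ell_1>\dots>\ell_m>0)$ of one of two kinds.

| Representation | Entries of $\ell$ | Action of $-1$ |
|---|---|---|
| tensor | all in $H$ | $+1$ |
| spinor | all in $\mathbb Z_+$ | $-1$ |

The trivial representation has the label $\ell^0=(m-\frac12,\dots,\frac12)$. A function $\psi\in L^2(\mu)$ is the orthogonal sum of its isotypic components $\psi_\ell$.

### 3.2 Multipliers and propagation

We say that $F$ has *type $a$* if it is even, entire and real on the real axis, and if $|F(z)|e^{-a|\operatorname{Im}z|}$ is bounded. To such a function we associate the *multiplier*
$$T_F\psi=\sum_\ell F[\ell]\,\psi_\ell,\qquad F[\ell]=\prod_{i=1}^mF(\ell_i).$$

The following lemma is a version, for the operator norm, of the Paley–Wiener theorem for central functions [13] and of finite propagation speed [14].

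**Lemma 3.** *Let $F$ have type $a>0$. If the supports of $\psi,\psi'\in L^2(\mu)$ are at distance at least $a$, then $\langle T_F\psi,\psi'\rangle=0$.*

*Proof.* Let $\eta$ be the Fourier transform of a smooth even probability density supported in $[-a/2,a/2]$. For $0<\varepsilon<1$, put
$$F_\varepsilon(z)=F((1-\varepsilon)z)\,\eta(\varepsilon z).$$
By the classical Paley–Wiener theorem, $F_\varepsilon$ is the Fourier transform of a smooth function supported in $[-a',a']$, where $a'=(1-\varepsilon/2)a<a$. On the real axis, $F_\varepsilon\to F$ pointwise and boundedly, so $T_{F_\varepsilon}\to T_F$ strongly. It suffices to treat $F_\varepsilon$.

The operator $T_{F_\varepsilon}$ is the convolution by the continuous central function
$$\kappa=\sum_\ell F_\varepsilon[\ell]\,(\dim\ell)\,\chi_\ell,$$
where $\chi_\ell$ is the character. Weyl's formulas read
$$A(\theta)\chi_\ell(t(\theta))=\sum_w\det(w)\,e^{i\,w\ell\cdot\theta},\qquad \dim\ell=\frac{\Pi(\ell)}{\Pi(\ell^0)},\qquad\Pi(\ell)=\prod_i\ell_i\prod_{i<k}(\ell_i^2-\ell_k^2).$$
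Here $w$ runs over the signed permutations, and $A$ is the Weyl denominator. Under $w$, the polynomial $\Pi$ is antisymmetric and $F_\varepsilon[\ell]$ is invariant. Hence
$$\Pi(\ell^0)A(\theta)\,\kappa(t(\theta))=\sum_{\ell\in P}\Pi(\ell)F_\varepsilon[\ell]\,e^{i\ell\cdot\theta},\qquad P=\mathbb Z^m\cup(\mathbb Z+\tfrac12)^m.$$

The function $\Pi(\ell)F_\varepsilon[\ell]$ on $\mathbb R^m$ is the Fourier transform of a smooth function supported in the cube $[-a',a']^m$. The dual lattice of $P$ consists of the $\nu\in\mathbb Z^m$ with even sum. By Poisson summation, the right-hand side vanishes unless $\theta+2\pi\nu$ lies in the cube for some such $\nu$. In that case $t(\theta)=t(\theta+2\pi\nu)$ belongs to $B_{a'}$.

The set where $A\ne0$ is dense, so $\kappa$ vanishes outside $B_{a'}$. This proves the lemma. $\square$

**The balance between tensors and spinors**

Let $U$ be closed with $\operatorname{diam}U\le2\pi-a$, and let $\psi=1_U$. By (1), the sets $U$ and $-U$ are at distance at least $a$. We apply Lemma 3 to $\psi$ and $\psi'(s)=\psi(-s)$. For every $F$ of type $a$, this gives
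$$\sum_{\ell\ \rm tensor}F[\ell]\,\|\psi_\ell\|^2=\sum_{\ell\ \rm spinor}F[\ell]\,\|\psi_\ell\|^2.\tag{3}$$
For $F=1$, both sides equal $\mu(U)/2$.

## 4. Sets of given diameter

Bounding the measure of separated sets by multipliers is an idea going back to Delsarte [15] and, on manifolds, to Chung, Grigor'yan and Yau [16]. Here we use it to show that a set of diameter less than $2\pi$ grows quickly when it is slightly thickened. We then thicken it repeatedly, until the bound $V_n\le\frac12$ applies.

The source of the growth is the table of Section 3.1. A multiplier may vanish on a positive proportion of the integers while staying away from zero on $H$. It then distinguishes the two sides of (3).

Until Section 4.4, $n=2m+1$. Fix an integer $L\ge1$, and put $\rho=\pi/2^L$ and $r_j=\pi-j\rho$.

**Proposition 4.** *For $1\le j\le2^L-2$,*
$$V_n(r_{j+1})\le V_n(r_j)\,\exp\Big(-\rho\,m^2\tan\frac{j\rho}2+\frac{35\,j\rho Lm}{r_j}\Big).$$

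### 4.1 The auxiliary functions

**A function with integer zeros**

Write $\tau=j/2^L=\sum_{i\in I}2^{-i}$, with $I\subset\{1,\dots,L\}$. Define
$$g(z)=\prod_{i\in I}\cos\frac{\pi z}{2^i}.$$
This function has type $\pi\tau=j\rho$, and $|g|\le1$ on the real axis. Its positive zeros form the set $S\subset\mathbb Z_+$, the disjoint union of the progressions $2^{i-1}+2^i\mathbb Z_{\ge0}$ for $i\in I$.

For $x\in H$, we have
$$|g(x)|\ge\prod_{i=1}^L\Big|\cos\frac{\pi x}{2^i}\Big|=\frac{|\sin\pi x|}{2^L|\sin(\pi x/2^L)|}\ge2^{-L}.\tag{4}$$

**A function large on small labels**

Put $\phi=j\rho/2$ and $b=m/\cos\phi\ge m$. Define
$$f(z)=\cosh\big(\rho\sqrt{b^2-z^2}\big),\qquad G=1+g^2(f^2-1).$$
The inequality $|\operatorname{Im}\sqrt{z^2-b^2}|\le b+|\operatorname{Im}z|$ shows that $f$ has type $\rho$. Hence $G$ has type $2(j+1)\rho$.

For real $x\ge0$, put
$$v(x)=\sqrt{\max(b^2-x^2,0)},\qquad h=\cosh(\rho v),\qquad W=-\log\big(g^2+(1-g^2)h^{-2}\big).$$
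The functions $v$ and $h$ are non-increasing.

On $[0,b]$, we have $f=h\ge1$ and $G=h^2e^{-W}\ge1$. Beyond $b$, we have $h=1$, $W=0$ and $f^2\le G\le1$. Thus, on the whole half-line,
$$W\ge0,\qquad f^2\le G\,e^{W},\qquad 0\le G\le h^2e^{-W},\qquad h^2e^{-W}\ge1.\tag{5}$$

### 4.2 Thickening a set

Let $U$ be closed, of positive measure, with $\operatorname{diam}U\le2r_{j+1}$, and let $\psi=1_U$. The balance (3) holds with $a=2(j+1)\rho$. In particular, it applies to $1$, $f^2$ and $G$.

The entries of a label are distinct, so (5) gives
$$f[\ell]^2\le G[\ell]\,\exp\sum_{x\in H}W(x)\qquad(\ell\text{ tensor}),$$
$$G[\ell]\le\exp\sum_{k\in\mathbb Z_+}\big(2\log h(k)-W(k)\big)\qquad(\ell\text{ spinor}).$$
Both sums have finitely many non-zero terms. Using (3) for $f^2$, then for $G$, then for $1$, we obtain
$$\|T_f\psi\|^2=2\sum_{\ell\ \rm tensor}f[\ell]^2\|\psi_\ell\|^2\le\mu(U)\exp\Big(\sum_HW+\sum_{\mathbb Z_+}(2\log h-W)\Big).\tag{6}$$

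By Lemma 3, $T_f\psi$ vanishes almost everywhere outside the closed $\rho$-neighbourhood of $U$. This neighbourhood has diameter at most $2r_j$. The integral of $T_f\psi$ is $f[\ell^0]\mu(U)$. The Cauchy–Schwarz inequality therefore gives
$$f[\ell^0]^2\mu(U)^2\le V_n(r_j)\,\|T_f\psi\|^2.$$
Combined with (6), this yields
$$\mu(U)\le V_n(r_j)\,e^{-\Gamma},\qquad\Gamma=2\sum_{x\in H,\,x<m}\log h(x)-\sum_HW-\sum_{\mathbb Z_+}(2\log h-W).\tag{7}$$

### 4.3 The rate of growth

It remains to bound $\Gamma$ from below. Since $h(k-\frac12)\ge h(k)$, we have
$$\Gamma\ge\sum_{\mathbb Z_+}W-\sum_HW-2\sum_{x\in H,\,x>m}\log h(x).\tag{8}$$

Let $Z$ be the number of points of $S$ in $[1,b+1]$. Counting in each progression,
$$Z=\sum_{i\in I}\Big\lfloor\frac{b+1}{2^i}+\frac12\Big\rfloor\le2\tau(b+1)\le4\tau b.$$

**Matching half-integers with integers**

Call $x\in H$ *regular* if neither of $x\pm\frac12$ belongs to $S$. Then $g$ has no zero on $[x-\frac12,x+\frac12]$, and $\log|g|$ is concave there. Put $k(x)=x-\frac12$ if $(\log|g|)'(x)\ge0$, and $k(x)=x+\frac12$ otherwise. This map has three properties.

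- By concavity, $|g(k(x))|\le|g(x)|$.
- Its values lie in $\mathbb Z_+\setminus S$. The value $0$ does not occur, because $(\log|g|)'(\frac12)<0$.
- It is injective. An equality $k(x)=k(x+1)$ would require the derivative of a concave function to be negative at $x$ and non-negative at $x+1$.

Now regard $W$ as a function of $g^2$ and $\log h$. It is non-increasing in the first variable, and its derivative in the second lies in $[0,2]$. Hence, for regular $x$,
$$W(x)\le W(k(x))+2\,|\log h(x)-\log h(k(x))|.$$
The intervals joining $x$ to $k(x)$ have disjoint interiors, and $h$ is monotone. So the last terms add up to at most $2\log h(0)\le2\rho b$.

There are at most $2Z$ non-regular points below $b$. At each of them, $W\le2L\log2$ by (4). On $S$, we have $W=2\log h$. Altogether,
$$\sum_{\mathbb Z_+}W-\sum_HW\ge2\sum_{k\in S}\log h(k)-2\rho b-4ZL\log2.\tag{9}$$

**From sums to integrals**

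We have $\rho v-\log2\le\log h\le\rho v$. The function $v$ is non-increasing and at most $b$. Its sum over the progression of index $i$ is thus at least
$$2^{-i}\int_{2^{i-1}}^\infty v\ \ge\ 2^{-i}\int_0^bv-\frac b2.$$
It follows that
$$\sum_{k\in S}\log h(k)\ge\rho\Big(\tau\int_0^bv-\frac{Lb}2\Big)-Z\log2,\qquad\sum_{x\in H,\,x>m}\log h(x)\le\rho\Big(b+\int_m^bv\Big).$$
Substituting in (8) and (9), we get
$$\Gamma\ge2\rho\Big(\tau\int_0^bv-\int_m^bv\Big)-5\rho Lb-6ZL\log2.$$

The two integrals are the area of a quarter disc and half the area of a circular segment. As $\tau=2\phi/\pi$ and $m=b\cos\phi$,
$$\tau\int_0^bv-\int_m^bv=\frac{b^2\phi}2-\frac{b^2}2(\phi-\sin\phi\cos\phi)=\frac{m^2}2\tan\phi.$$

Finally, $Z\le4j\rho b/\pi$ and $b=m/\sin(r_j/2)\le\pi m/r_j$. Therefore
$$\Gamma\ge\rho m^2\tan\phi-11\,j\rho Lb\ge\rho m^2\tan\phi-\frac{35\,j\rho Lm}{r_j}.$$
With (7), this proves Proposition 4. $\square$

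### 4.4 Iteration

We now prove the last inequality of Theorem 1. Put $a=\pi-r=\delta/2$ and
$$\lambda=-\log\sin\frac r2=\frac12\int_0^a\tan\frac u2\,du,\qquad E=\frac1r\,(na)^{3/2}\sqrt{\log n}.$$
We must show that
$$\log\big(2V_n(r)\big)\le-N\lambda+CE.\tag{10}$$

For $0\le u\le a$, we have
$$\tan\frac u2\le\frac{u}{2\sin(r/2)}\le\frac{2u}r.$$
Thus $\lambda\le a^2/(2r)$. Since $a<\pi$, this implies $n\lambda\le CE$.

**Odd dimension**

If $ma<\log n$, then $N\lambda\le n^2a^2/(2r)\le CE$. In this case (10) follows from $2V_n\le1$.

Suppose now that $ma\ge\log n$, and put
$$\rho_*=\sqrt{a\log n/m}\le a.$$
Choose $L$ so that $\rho=\pi/2^L$ lies in $(\rho_*/2,\rho_*]$. Then $1/n\le\rho<\pi$, so that $1\le L\le C\log n$.

Let $K=\lfloor a/\rho\rfloor$. We have $1\le K<2^L$ and $r\le r_K$. Starting from $V_n(r_1)\le\frac12$, we apply Proposition 4 for $j=1,\dots,K-1$ and obtain
$$\log\big(2V_n(r)\big)\le-m^2\rho\sum_{j=1}^{K-1}\tan\frac{j\rho}2+\frac{18\,Lma^2}{\rho\,r}.$$
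The tangent is increasing, and $(K-1)\rho\ge a-2\rho$. So
$$\rho\sum_{j=1}^{K-1}\tan\frac{j\rho}2\ge\int_0^{(K-1)\rho}\tan\frac u2\,du\ge2\lambda-\frac{4\rho a}r.$$
Consequently,
$$\log\big(2V_n(r)\big)\le-2m^2\lambda+\frac{4m^2\rho a}r+\frac{18\,Lma^2}{\rho\,r}.$$
By the choice of $\rho$, each of the last two terms is at most $CE$. Since $N=2m^2+m$ and $m\lambda\le CE$, this is (10).

**Even dimension**

The computation of Section 1.1 shows that the inclusion $\mathrm{Spin}(n-1)\subset\mathrm{Spin}(n)$ is isometric. The measure of a set $U$ is the average, over $s\in\mathrm{Spin}(n)$, of the Haar measure of $s^{-1}U\cap\mathrm{Spin}(n-1)$ in that subgroup. Hence $V_n(r)\le V_{n-1}(r)$.

The dimensions of the two groups differ by $n-1$, and $n\lambda\le CE$. So (10) for $n-1$ implies (10) for $n$, with a larger constant. This completes the proof of Theorem 1. $\square$

## 5. Branches and odd functions

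### 5.1 The number of stable branches

We prove Theorem 2. Put $r=\pi-\delta/2\ge\pi/2$, and keep the notation $\lambda=-\log\cos(\delta/4)$.

The closure of the domain of a $\delta$-stable branch has measure at most $2V_n(r)$. Theorem 1 then gives
$$\log M_n(\delta)\ge N\lambda-C(n\delta)^{3/2}\sqrt{\log n}.$$

For the converse, we use the standard random covering argument. Every ball of radius $r$ in $\mathrm{SO}(n)$ carries a $\delta$-stable branch, because it is the projection of a translate of $B_r$.

Let $\varepsilon=n^{-2}$, and choose a maximal $\varepsilon$-separated set $X\subset\mathrm{SO}(n)$. The balls of radius $\varepsilon/3$ around its points are disjoint. So (2) gives $\log|X|\le Cn^2\log n$.

Again by (2), a ball of radius $r-\varepsilon$ in $\mathrm{SO}(n)$ has measure
$$\beta\ge c\,e^{-n\delta/4-N\lambda}.$$
Choose $k$ such balls with independent uniform centres. They miss some point of $X$ with probability at most $|X|e^{-k\beta}$, which is less than $1$ when $k>\beta^{-1}\log|X|$. When they cover $X$, the concentric balls of radius $r$ cover $\mathrm{SO}(n)$. Thus
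$$\log M_n(\delta)\le N\lambda+\frac{n\delta}4+C\log n.$$

Since $n\delta\ge\log n$ and $N\lambda\ge n^2\delta^2/96$, Theorem 2 follows. $\square$

**Two consequences**

- At any fixed resolution $\delta$, one needs $e^{\Theta(n^2)}$ branches. Concentration of measure only shows that $e^{cn\delta^2}$ are needed, up to a constant factor.
- With $2^{n-1}$ branches, the number of formulas in [4], the largest resolution attainable by any method is $\delta=(8+o(1))\sqrt{(\log2)/n}$.

### 5.2 Odd functions

Let $\Phi$ be a real $1$-Lipschitz function on $\mathrm{Spin}(n)$ with $\Phi(-s)=-\Phi(s)$. Fix $0<u<\pi$.

If $\Phi(s)\ge u$ and $\Phi(s')\ge u$, then $d(s,-s')\ge2u$. By (1), the set $\{\Phi\ge u\}$ has diameter at most $2(\pi-u)$. Theorem 1 therefore gives
$$\mu\{|\Phi|\ge u\}\le\Big(\cos\frac u2\Big)^N\exp\Big(\frac{C(nu)^{3/2}\sqrt{\log n}}{\pi-u}\Big).$$
The function $\Phi(s)=\pi-d(1,s)$ is odd by (1), and it attains the leading term by (2).

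Oddness cannot be dropped. The even function $\langle p(s)e_1,e_1\rangle$ is $1$-Lipschitz and is distributed as a coordinate on the sphere. It exceeds $\frac12$ with probability $e^{-\Theta(n)}$. Concentration at the speed $n^2$ is thus a property of the functions built from spinor representations.

### 5.3 What remains open

Theorem 1 is sharp in its leading exponent, but it does not decide whether $V_n(r)=\mu(B_r)$ exactly for all $n$ and $r$. Its upper bound also gives no information when $\delta=O((\log n)/n)$.
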